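\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\subjclass[2010]{Primary 60F05; Secondary 60F17, 62E20}
\keywords{depth, consistency, empirical processes, chaining}

\begin{document}

\title{One-Sided Chaining for Half-Region Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, under weaker assumptions, of the theorems of Kuelbs and Zinn on the uniform consistency and $\sqrt n$-asymptotics of half-region depth for smoothed stochastic processes. Each half-region, and its complement, is split into countably many disjoint pieces, and only the lower tail of the binomial distribution is applied to them. A single union bound then gives a sub-Gaussian estimate, with explicit constants, for every sample size. The proof needs no bracketing central limit theorem, no Bernstein inequality and no truncation.
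\end{abstract}

\maketitle

\section{Introduction and Notation}

Half-region depth was proposed by L\'opez-Pintado and Romo \cite{lpr} as a way of ordering functional data. Kuelbs and Zinn \cite{kz} showed that it vanishes identically for many familiar processes, and that adding an independent random constant to the process can repair this. For processes smoothed in this way they proved that the empirical depth is uniformly consistent, and that under an entropy condition it converges at the rate $1/\sqrt n$.

The purpose of this paper is to simplify the proofs of these limit theorems. Section 2 treats consistency, and our Theorem \ref{consist} contains Theorem 1 of \cite{kz}. Section 3 treats the rate, which is the substantial part, and our Theorem \ref{rate} and Corollary \ref{tails} contain Theorem 2 and Corollary 6 of \cite{kz}. The results of \cite{kz} on zero depth and on finite subsets of the index set are not revisited. We fix the notation first, and then describe the method and its relation to earlier work.

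Throughout, $M(T)$ is a linear space of real functions on a set $T$. It contains the constants, and there is a countable $T_0\subseteq T$ such that
\begin{align}\label{sep}
\sup_{t\in T}x(t)=\sup_{t\in T_0}x(t)<\infty,\qquad x\in M(T).
\end{align}
We write $\|\cdot\|$ for the sup-norm, and give $M(T)$ the $\sigma$-field generated by the evaluation maps. By (\ref{sep}), $\sup(x-h)$, $\inf(x-h)$ and $\|x\|$ are measurable functions of $x$ for each $h\in M(T)$. The smoothed process is
\begin{align}\label{smooth}
X(t)=Y(t)+Z,\qquad t\in T,
\end{align}
where $Y$ has its paths in $M(T)$ and the real random variable $Z$ is independent of $Y$. Let $X_1,X_2,\dots$ be i.i.d. copies of $X$, with paths in $M(T)$, on $(\Omega,\mathcal F,\PP)$. Let $P$ be the law of $X$, and $P_n$ the empirical measure of $X_1,\dots,X_n$. The two half-regions of $h\in M(T)$ are
\[
A_h=\{x:\inf(x-h)\ge0\},\qquad B_h=\{x:\sup(x-h)\le0\},
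\]
and the depth and empirical depth of $h$ are
\[
D(h)=\min\{P(A_h),P(B_h)\},\qquad D_n(h)=\min\{P_n(A_h),P_n(B_h)\}.
\]
A star denotes outer probability, or the measurable cover of a function.

In \cite{kz} the variable $Z$ has an absolutely continuous density $f_Z$ with $f_Z'\in L_1(\mathbb R)$. Such a density is bounded by $\|f_Z'\|_1$, since its infimum is zero and its oscillation is at most $\|f_Z'\|_1$. We will need only a continuous distribution function for consistency, and only a bounded density for the rate.

The rate is obtained in \cite{kz} from Ossiander's central limit theorem \cite{oss}, whose proof combines chaining, Bernstein's inequality and an adaptive truncation; see \cite{pollard} for an account of that method. The tail bound in \cite{kz} then calls on the inequalities of Ottaviani and Hoffmann-J\o rgensen and on an Orlicz norm inequality from \cite{lt}. For classes of sets there is a more direct route, which goes back to Dudley \cite{dudley} and is the closest precedent for our argument; see also the appendix of \cite{mn}. There the links of the chain are estimated by Bernstein's inequality. Because the upper tail of the count of a rare event is not sub-Gaussian at the scale of its variance, the chain has to be stopped at a level depending on $n$, and the remainder has to be estimated separately.

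We avoid the upper tail altogether. An excess of sample points in a set is a deficit in its complement, so it is enough to bound deficits. If a set is exhausted from the inside, its deficit is the sum of the deficits of disjoint pieces, and the deficit of a piece is sub-Gaussian at the right scale however small the piece is. The chain can therefore run to infinity, it is the same for all $n$, and it leaves no remainder.

The ingredients are not new. Chaining through sets which approximate by inclusion is in \cite{dudley}. Lemma \ref{lower} is Chernoff's lower tail bound, in the form given for nonnegative variables by Maurer \cite{maurer}. The Lipschitz functional $\inf(x-h)$, and the use of $Z$ to spread out its distribution, come from \cite{kz}. Our contribution is to arrange the chain so that the lower tail suffices, which we have not seen done elsewhere. The only limit theorems used for Theorems \ref{consist} and \ref{rate} are the strong law of large numbers and the central limit theorem in $\mathbb R^d$.

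\section{Consistency of the Empirical Depth}

\begin{thm}\label{consist}
Let $X$ be as in (\ref{smooth}), where $Z$ has a continuous distribution function. Let $E\subseteq M(T)$ be such that $E_r=\{h\in E:\|h\|\le r\}$ is totally bounded in the sup-norm for every $r>0$. Then, with probability one,
\[
\lim_{n\to\infty}\Big(\sup_{h\in E}|D_n(h)-D(h)|\Big)^*=0.
\]
\end{thm}

We begin with a lemma which reduces both of our theorems to one-sided estimates.

\begin{notat}
Let $\mathcal V$ consist of the four functionals $\inf$, $-\inf$, $\sup$, $-\sup$ on $M(T)$. For $V\in\mathcal V$, $h\in M(T)$ and $\delta\ge0$ put
\[
C(V,h)=\{x:V(x-h)>0\},\qquad \rho(\delta)=\sup_{a\in\mathbb R}\PP(a\le Z\le a+\delta).
\]
A continuous distribution function is uniformly continuous, so under the assumption of Theorem \ref{consist} we have $\rho(\delta)\to\rho(0)=0$ as $\delta\downarrow0$.
\end{notat}

\begin{lem}\label{basic}
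Let $Z$ have a continuous distribution function. For $V\in\mathcal V$, $x,g,h\in M(T)$, $a\in\mathbb R$ and $\delta\ge0$,
\begin{gather}
|V(x-g)-V(x-h)|\le\|g-h\|,\label{lip}\\
P\{x:a\le V(x-h)\le a+\delta\}\le\rho(\delta).\label{slab}
\end{gather}
Moreover,
\begin{align}\label{reduce}
|D_n(h)-D(h)|\le\max_{A\in\{A_h,B_h\}}|(P_n-P)(A)|\le\max_{V\in\mathcal V}\,(P-P_n)(C(V,h)).
\end{align}
\end{lem}

\begin{proof}
Infima and suprema are $1$-Lipschitz for the sup-norm, which gives (\ref{lip}) and the first inequality in (\ref{reduce}). Since $V(X-h)=V(Y-h)\pm Z$, with a sign depending only on $V$, conditioning on $Y$ gives (\ref{slab}).

The set $A_h$ contains $C(\inf,h)$, and by (\ref{slab}) with $\delta=0$ the two have the same $P$-measure. The complement of $A_h$ is $C(-\inf,h)$. Hence
\begin{align*}
(P-P_n)(A_h)&\le(P-P_n)(C(\inf,h)),\\
(P_n-P)(A_h)&=(P-P_n)(C(-\inf,h)).
\end{align*}
The same holds for $B_h$ with $-\sup$ in place of $\inf$.
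\end{proof}

\begin{proof}[Proof of Theorem \ref{consist}]
Fix $r,\delta>0$ and a finite $\delta$-net of $E_r$. Let $\mathcal U$ be the finite family consisting of $\emptyset$ and the sets $\{x:V(x-g)>\delta\}$, with $V\in\mathcal V$ and $g$ in the net. If $h\in E_r$ and $V\in\mathcal V$, then by (\ref{lip}) some $U\in\mathcal U$ satisfies
\[
\{x:V(x-h)>2\delta\}\subseteq U\subseteq C(V,h).
\]
Thus $(P-P_n)(C(V,h))\le(P-P_n)(U)+\rho(2\delta)$ by (\ref{slab}).

If instead $\|h\|>r$, then $\sup h>r$ or $\inf h<-r$, so one of $A_h,B_h$ lies in $O_r=\{x:\|x\|>r\}$. In that case $D(h)\le P(O_r)$ and $D_n(h)\le P_n(O_r)$. Combining the two cases and using (\ref{reduce}),
\[
\sup_{h\in E}|D_n(h)-D(h)|\le\max_{U\in\mathcal U}|(P-P_n)(U)|+\rho(2\delta)+P(O_r)+P_n(O_r).
\]
The right side is measurable, so it also bounds the measurable cover almost surely. By the strong law it converges almost surely to $\rho(2\delta)+2P(O_r)$. Take $\delta=1/r$ and let $r\to\infty$ through the integers.
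\end{proof}

\begin{rem}
This is the finite approximation argument of Blum \cite{blum} and DeHardt \cite{dehardt}, written out for the case at hand. The disposal of large $h$ follows \cite{lpr} and \cite{kz}.
\end{rem}

\section{Rates of Convergence and Limit Distributions}

Let $N(E,\epsilon)$ be the least number of sup-norm balls of radius $\epsilon$ which cover the nonempty set $E\subseteq M(T)$. The entropy condition of \cite{kz} is
\begin{align}\label{ent}
\int_{0^+}\big(\log N(E,\epsilon)\big)^{1/2}\epsilon^{-1/2}\,d\epsilon<\infty.
\end{align}
Write $\nu_n=\sqrt n(P_n-P)$, $H_{n,1,h}=\nu_n(A_h)$ and $H_{n,2,h}=\nu_n(B_h)$, and set
\[
\Delta_n=\sup_{h\in E}\sqrt n\,|D_n(h)-D(h)|,\qquad M_n=\sup_{h\in E}\max_{i=1,2}|H_{n,i,h}|.
\]
By (\ref{reduce}), $\Delta_n\le M_n$. Finally, let $\{(G_{1,h},G_{2,h}):h\in E\}$ be a centered Gaussian process with the same covariances as $\{(I_{A_h}(X),I_{B_h}(X)):h\in E\}$.

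\begin{thm}\label{rate}
Let $X$ be as in (\ref{smooth}), where $Z$ has a density bounded by $L$, and let $E$ satisfy (\ref{ent}). Put
\[
J=\int_0^{1/(6L)}\Big(\frac{L\log N(E,\epsilon)}{\epsilon}\Big)^{1/2}d\epsilon,\qquad K=10+9J.
\]
Then for all $n\ge1$ and $s\ge0$,
\begin{align}\label{main}
\PP^*(M_n\ge K+5s)\le e^{-s^2}.
\end{align}
In particular, $\lim_{r\to\infty}\sup_{n\ge1}\PP^*(\Delta_n\ge r)=0$. In addition, the finite dimensional distributions of $\{\sqrt n(D_n(h)-D(h)):h\in E\}$ converge weakly to those of the process
\begin{align}\label{gamma}
\Gamma_h=\begin{cases}
G_{1,h}&\text{if }P(A_h)<P(B_h),\\
G_{2,h}&\text{if }P(A_h)>P(B_h),\\
\min\{G_{1,h},G_{2,h}\}&\text{if }P(A_h)=P(B_h).
\end{cases}
\end{align}
\end{thm}

The proof rests on the following inequality, in which $P\varphi$ stands for $\int\varphi\,dP$. Note that it places no restriction on the relative sizes of $n$, $p$ and $u$.

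\begin{lem}\label{lower}
If $\varphi\ge0$ is measurable, $p,u>0$ and $P\varphi^2\le p$, then
\[
\PP\big(\sqrt n\,(P-P_n)\varphi\ge\sqrt{2pu}\,\big)\le e^{-u}.
\]
\end{lem}

\begin{proof}
Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, every $\lambda>0$ satisfies
\[
\EE e^{\lambda(P\varphi-\varphi(X))}\le e^{\lambda P\varphi}\big(1-\lambda P\varphi+\lambda^2p/2\big)\le e^{\lambda^2p/2}.
\]
By independence and Markov's inequality, the probability in question is at most $\exp(n\lambda^2p/2-\lambda\sqrt{2npu})$. Take $\lambda=\sqrt{2u/(np)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For $k\ge0$ let $\delta_k=2^{-k}/(6L)$ and $N_k=N(E,\delta_k)$. Fix a $\delta_k$-net of $E$ with $N_k$ points, and for each $h\in E$ choose $h_k$ in it with $\|h-h_k\|\le\delta_k$. Given $V\in\mathcal V$ and $h\in E$, define
\[
U_k=U_k(V,h)=\{x:V(x-h_k)>3\delta_k\}.
\]
By (\ref{lip}),
\begin{align}\label{nest}
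\{x:V(x-h)>4\delta_k\}\subseteq U_k\subseteq\{x:V(x-h)>2\delta_k\}.
\end{align}
As $2\delta_k=4\delta_{k+1}$, the sets $U_k$ increase, and their union is $C(V,h)$. Thus $C(V,h)$ is the disjoint union of the pieces $S_0=U_0$ and $S_k=U_k\setminus U_{k-1}$, $k\ge1$, and
\begin{align}\label{sum}
(P-P_n)(C(V,h))=\sum_{k\ge0}(P-P_n)(S_k).
\end{align}

For $k\ge1$, (\ref{nest}) shows that $2\delta_k<V(x-h)\le8\delta_k$ on $S_k$. Hence (\ref{slab}) gives $P(S_k)\le6L\delta_k=2^{-k}$, a bound which is trivial for $k=0$. Also, $S_k$ is determined by $V$, $h_k$ and (if $k\ge1$) $h_{k-1}$. So as $V$ and $h$ vary, there are at most $4N_k^2$ different pieces at level $k$. Set
\[
u_k=\log(2^{k+3}N_k^2)+s^2,\qquad a_k=(2^{1-k}u_k)^{1/2},
\]
and let $\Omega_n$ be the event that $\sqrt n(P-P_n)(S)\ge a_k$ for some $k$ and some piece $S$ at level $k$. Lemma \ref{lower}, with $\varphi=I_S$ and $p=2^{-k}$, yields
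\[
\PP(\Omega_n)\le\sum_{k\ge0}4N_k^2e^{-u_k}=e^{-s^2}.
\]
Outside $\Omega_n$ we have $M_n\le\sum_ka_k$, by (\ref{reduce}) and (\ref{sum}).

To obtain (\ref{main}) it remains to check that $\sum_ka_k<10+9J+5s$. We have
\[
a_k\le2^{-k/2}\Big(\sqrt{2(k+3)\log2}+2\sqrt{\log N_k}+\sqrt2\,s\Big).
\]
Now $\sum_k2^{-k/2}=2+\sqrt2$, so the third terms sum to at most $5s$. By the Cauchy--Schwarz inequality the first terms sum to at most $(2+\sqrt2)\big(2(4+\sqrt2)\log2\big)^{1/2}<10$. The middle terms sum to at most $9J$, because $N(E,\epsilon)\ge N_k$ for $\epsilon\le\delta_k$ and
\[
\int_{\delta_{k+1}}^{\delta_k}(L/\epsilon)^{1/2}\,d\epsilon=\frac{2-\sqrt2}{\sqrt6}\,2^{-k/2}\ge\frac29\,2^{-k/2}.
\]

For the finite dimensional distributions, observe that $\sqrt n(D_n(h)-D(h))$ equals
\[
\min\big\{H_{n,1,h}+\sqrt n\,(P(A_h)-D(h)),\ H_{n,2,h}+\sqrt n\,(P(B_h)-D(h))\big\}.
\]
Let $h$ range over a finite set. By the multivariate central limit theorem the variables $H_{n,i,h}$ converge jointly in law to the $G_{i,h}$. If $P(A_h)=P(B_h)$, both shifts in the display vanish. Otherwise one vanishes and the other tends to $+\infty$, so with probability tending to one the minimum is the unshifted entry. The continuous mapping theorem now gives joint convergence to (\ref{gamma}).
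\end{proof}

Inequality (\ref{main}) is already a sub-Gaussian bound. The next corollary puts it in the form used in \cite{kz}, where $E$ is assumed to be countable.

\begin{cor}\label{tails}
Under the assumptions of Theorem \ref{rate}, for all $n\ge1$ and $r>0$,
\begin{align}\label{tail1}
\PP^*(\Delta_n\ge r)\le\exp\{1-r^2/(K^2+25)\}.
\end{align}
If $E$ is countable, then $\hat k=\sup_{n,i}\EE\sup_{h\in E}|H_{n,i,h}|\le K+5$, and
\begin{align}\label{tail2}
\PP(\Delta_n\ge r)\le4e^{-\alpha r^2}\quad\text{whenever }\alpha>0\text{ and }\sqrt{4\alpha}\,(\hat k+2)<1.
\end{align}
\end{cor}

\begin{proof}
Suppose $b\ge0$, $c>0$ and $\PP^*(\Delta_n\ge b+cs)\le e^{-s^2}$ for all $s\ge0$. Then
\[
\PP^*(\Delta_n\ge r)\le\exp\{1-r^2/(b^2+c^2)\}.
\]
Indeed, this is trivial for $r\le b$, while for $r=b+cs$ we have $r^2\le(b^2+c^2)(1+s^2)$. Taking $b=K$ and $c=5$ gives (\ref{tail1}).

For countable $E$, integrating (\ref{main}) gives $\hat k\le K+5$, and (\ref{reduce}) gives $\EE\Delta_n\le2\hat k$. The bounded differences inequality \cite{mcd} states that if a measurable function $\Phi$ of $n$ independent variables changes by at most $n^{-1/2}$ when one variable is changed, then $\PP(\Phi\ge\EE\Phi+s/\sqrt2)\le e^{-s^2}$. It applies to $\Delta_n$, so we may take $b=2\hat k$ and $c=1/\sqrt2$. Since $b^2+c^2\le4(\hat k+2)^2<1/\alpha$ and $e<4$, (\ref{tail2}) follows.
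\end{proof}

\subsection{Some Remarks on the Central Limit Theorem and Bracketing}

Nothing above depends on this subsection. On the way to their Theorem 2, Kuelbs and Zinn deduce from Ossiander's theorem that $\{H_{n,i,h}:h\in E\}$ converges weakly in $\ell_\infty(E)$. This too can be read off from the pieces $S_k$.

\begin{cor}\label{clt}
Under the assumptions of Theorem \ref{rate}, for $i=1,2$ the processes $\{H_{n,i,h}:h\in E\}$ converge weakly in $\ell_\infty(E)$ to a tight version of $\{G_{i,h}:h\in E\}$.
\end{cor}

\begin{proof}
The finite dimensional distributions converge. By Theorems 1.5.4 and 1.5.6 of \cite{vw}, it therefore suffices to find, for each $\eta>0$, a finite partition of $E$ such that, for large $n$, the oscillation of the process on some cell exceeds $\eta$ with outer probability less than $\eta$. We treat $i=1$; for $i=2$ replace $\inf$ by $-\sup$.

Fix $s$ and $m$, partition $E$ according to the value of $h_m$, and put $b_m=\sum_{k>m}a_k$. The sets
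\[
U=U_m(\inf,h)\subseteq A_h,\qquad U'=U_m(-\inf,h)\subseteq A_h^c,\qquad R=(U\cup U')^c
\]
depend only on $h_m$, and $P(R)\le6L\delta_m=2^{-m}$ by (\ref{slab}). Summing over the pieces at levels $k>m$, and recalling that $A_h\setminus C(\inf,h)$ is $P$-null, we see that outside $\Omega_n$ both $\nu_n(A_h\setminus U)$ and $\nu_n(A_h^c\setminus U')$ are at least $-b_m$. These two sets partition $R$, so
\[
-b_m\le H_{n,1,h}-\nu_n(U)\le\nu_n(R)+b_m .
\]
For each of the at most $N_m$ sets $R$, the central limit theorem and the Gaussian tail bound give $\limsup_n\PP(\nu_n(R)\ge a_m)\le e^{-u_m}\le e^{-s^2}/N_m$. Thus the outer probability that the oscillation on some cell exceeds $a_m+2b_m$ has limit superior at most $2e^{-s^2}$. Choose first $s$ and then $m$ large.
\end{proof}

\begin{rem}
The argument is not tied to indicators, and it also removes the truncation from the maximal inequality under $L_2$ bracketing. Let $\mathcal G\subseteq L_2(P)$, and let $\mathcal L_k$, $k\ge0$, be finite sets of measurable functions such that each $f\in\mathcal G$ has a minorant $l_k\in\mathcal L_k$ with $P(f-l_k)^2\le4^{-k}$. For $k\ge1$ put
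\[
\varphi_k=\max_{j\le k}l_j-\max_{j<k}l_j .
\]
Then $0\le\varphi_k\le f-l_{k-1}$, and there are at most $\prod_{j\le k}\#\mathcal L_j$ such functions. Also $\sum_k\varphi_k\le f-l_0$, and the two sides have the same $P$-integral. Apply Lemma \ref{lower} with $p=4^{1-k}$ and $u=\sum_{j\le k}\log\#\mathcal L_j+k\log2+s^2$, and sum over $k$. Outside an event of probability at most $e^{-s^2}$ we obtain
\[
\sup_{f\in\mathcal G}\sqrt n\,(P-P_n)(f-l_0)\le c\Big(1+s+\sum_{j\ge0}2^{-j}\sqrt{\log\#\mathcal L_j}\Big),
\]
where $c$ is an absolute constant. Upper brackets give the corresponding bound in the other direction.
\end{rem}

\end{document}
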